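# The 𝒰-local model topos of Raptis and Strunk is the Nisnevich topos of the reduced base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raptis and Strunk associate a model topos of enriched presheaves to a simplicial category whose underlying category is a site with enough points. We remove the hypothesis on points and determine which model topoi arise. We also give a necessary and sufficient condition for the forgetful functor to be a Quillen equivalence. We then compute their motivating example: for smooth schemes over $S$, it is the ordinary topos of Nisnevich hypersheaves on smooth $S_{\rm red}$-schemes. Finally, we show that every functor from motivic spaces to an ∞-topos that preserves finite colimits and monomorphisms is trivial. In particular, the "closest model topos" to motivic homotopy theory constructed by Raptis and Strunk is trivial.

## 1. Introduction

Let $\mathcal C$ be a small simplicial category with underlying category $\mathcal C_0$. Let
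$$\mathcal U\colon \mathrm{sPSh}^\Delta(\mathcal C)\to \mathrm{sPSh}(\mathcal C_0)$$
be the forgetful functor from enriched to ordinary simplicial presheaves.

### Previously known results

Let $\tau$ be a topology on $\mathcal C_0$ with enough points. The main theorem of Raptis and Strunk [RS, Thms. 3.1 and 3.3, Prop. 3.14] gives a proper model structure on $\mathrm{sPSh}^\Delta(\mathcal C)$ whose weak equivalences are the maps that $\mathcal U$ sends to $\tau$-local equivalences. This *$\mathcal U$-local* structure is a $t$-complete model topos. It equals the Toën–Vezzosi structure [TV] for a topology $[\tau]$ on $\mathrm{Ho}(\mathcal C)$.

Their motivating example is the category $\mathrm{Sm}_S$ with the Nisnevich topology and the enrichment $\mathbf{Sm}_S$ of [HS]:
$$\mathrm{map}(V,X)_n=\hom_S(V\times\Delta^n_{\rm alg},X),\qquad \Delta^n_{\rm alg}=\operatorname{Spec}\mathbb Z[t_0,\dots,t_n]/\bigl(\textstyle\sum t_i-1\bigr).$$
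They show that the left adjoint of $\mathcal U$ is not left Quillen for the local structures [RS, Cor. 5.7], and they interpret their topos as encoding a weakened form of Nisnevich descent. They also construct a "closest model topos" to the motivic homotopy theory $\mathcal H(S)$ [RS, Thm. 2.18 and §5.3]. To my knowledge, neither topos has been identified.

That $\mathcal H(S)$ is not itself a topos was observed by Spitzweck and Østvær [SØ, Rem. 3.5]. It is proved over infinite perfect fields in [RS, Prop. 4.12]. The strongest previous result is due to Maity [M1, Thm. 3.2.39]: for every nonempty quasi-compact quasi-separated (qcqs) scheme $S$, the ∞-category $\mathcal H(S)$ is not an ∞-topos. These proofs use Morel's theory of strongly $\mathbb A^1$-invariant sheaves.

### New results

Write $\mathcal P(-)$ for presheaves of spaces. A *subtopos* $\mathcal E\subset\mathcal P(\mathcal C_0)$ is a full subcategory with an accessible left exact reflector $L$. It is presented by a left Bousfield localization $\mathrm{sPSh}^{\rm inj}(\mathcal C_0)_{\mathcal E}$ of the injective model structure. When $\mathcal E$ consists of the $\tau$-hypersheaves, this is Jardine's model structure, and we write $\tau$ in place of $\mathcal E$.

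**Theorem A.** *Let $\mathcal C$ be any small simplicial category.*

1. *For every subtopos $\mathcal E\subset \mathcal P(\mathcal C_0)$, the projective cofibrations and the maps inverted by $L\mathcal U$ define a proper simplicial combinatorial model category $\mathrm{sPSh}^\Delta(\mathcal C)_{\mathcal U\mathcal E}$. It is a model topos.*

2. *For every topology $\tau$ on $\mathcal C_0$, the model category $\mathrm{sPSh}^\Delta(\mathcal C)_{\mathcal U\tau}$ is the Toën–Vezzosi model topos of $[\tau]$. Every $t$-complete left exact Bousfield localization of $\mathrm{sPSh}^\Delta(\mathcal C)$ arises in this way.*

3. *The left Quillen functor $\mathcal U\colon \mathrm{sPSh}^\Delta(\mathcal C)_{\mathcal U\tau}\to\mathrm{sPSh}^{\rm inj}(\mathcal C_0)_\tau$ is a Quillen equivalence if and only if every object $X$ is $\tau$-covered by morphisms $f\colon V\to X$ with the following two properties.*
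   - **(R1)** *If $g,g'\colon W\to V$ lie in the same component of $\mathrm{map}(W,V)$, then $fg$ and $fg'$ agree on a covering sieve of $W$.*
   - **(R2)** *In the $\tau$-local homotopy category, $f_*\colon\mathrm{map}(-,V)\to\mathrm{map}(-,X)$ factors through a sheaf of sets.*

Parts (1) and (2) follow from general topos theory by short arguments. The substance of Theorem A is part (3).

From now on $S$ is a qcqs scheme, and $\mathrm{Sm}_S$ is the category of smooth $S$-schemes of finite presentation.

**Theorem B.**

1. *If $S$ is reduced, then*
$$\mathcal U\colon \mathrm{sPSh}^\Delta(\mathbf{Sm}_S)_{\mathcal U\mathcal E}\to\mathrm{sPSh}^{\rm inj}(\mathrm{Sm}_S)_{\mathcal E}$$
*is a Quillen equivalence for every subtopos $\mathcal E$ consisting of Zariski sheaves, hypercomplete or not.*

2. *Let $S$ be arbitrary and let $\tau$ be the Zariski, Nisnevich or étale topology. Let $r\colon\mathbf{Sm}_S\to\mathbf{Sm}_{S_{\rm red}}$ be base change. Then*
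$$\mathcal U\circ r_!\colon\ \mathrm{sPSh}^\Delta(\mathbf{Sm}_S)_{\mathcal U\tau}\longrightarrow \mathrm{sPSh}^{\rm inj}(\mathrm{Sm}_{S_{\rm red}})_\tau$$
*is a left Quillen equivalence.*

3. *For these three topologies, $\mathcal U$ itself is a Quillen equivalence if and only if $S$ is reduced.*

Thus over a reduced base, the $\mathcal U$-local topos is the whole Nisnevich topos, although all of its objects are $\mathbb A^1$-invariant presheaves. Corollary 5.5 gives a closed formula for its fibrant replacement.

**Theorem C.** *Let $\mathcal H\subset\mathcal P(\mathrm{Sm}_S)$ be a reflective subcategory that consists of $\mathbb A^1$-invariant Zariski sheaves and contains all $\mathbb A^1$-invariant étale sheaves of sets. Examples are $\mathcal H(S)$ and its Zariski, étale and hypercomplete variants. Let $\mathcal X$ be an ∞-topos.*

1. *Every functor $\Phi\colon\mathcal H\to\mathcal X$ that preserves finite colimits and monomorphisms sends all objects to the initial object.*

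2. *If some functor $\mathcal H\to\mathcal X$ preserves finite colimits and finite limits, then $\mathcal X$ is trivial. In particular, every morphism is a weak equivalence in the two model topoi in the top row of the diagram in [RS, §5.3].*

3. *If $S\neq\emptyset$, then $\mathcal H$ has no subobject classifier.*

Maity's theorem is the case $\mathcal H=\mathcal H(S)$, $\Phi=\mathrm{id}$. Our proof does not use Morel's theory. The hypothesis on monomorphisms cannot be dropped, because the birational localization of $\mathcal H(S)$ is an ∞-topos [M2].

**Sources of ideas.** The affine line is the sheafification of an $\mathbb A^1$-invariant presheaf, because it is a union of $\mathbb A^1$-rigid open subschemes. This is a familiar source of counterexamples; see [MV, Ex. 3.2.7], [BHS] and the proof of [RS, Prop. 5.6]. Theorems B and C grow out of that observation. Lemma 5.3 adapts the classical argument for nil-invariance of Karoubi–Villamayor K-theory. For ordinary topoi, site-level criteria in the spirit of Theorem A(3) are studied by Caramello [C].

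## 2. Standard facts

Let $\mathcal D$ be a small ∞-category with a topology, that is, a topology on $\mathrm{Ho}(\mathcal D)$. A map $F\to G$ of presheaves is *locally surjective* if every point of every $G(X)$ lifts to $F$, up to homotopy, after restriction along each member of some covering sieve. It is a *local equivalence* if hypersheafification inverts it.

**(F1)** A map is a local equivalence if and only if it and all its iterated diagonals are locally surjective [HTT, Prop. 6.5.1.18 and §6.5.2]. These are the weak equivalences of Jardine and of Toën–Vezzosi [TV, Lemma 3.3.3]. In particular, suppose that every object is covered by objects from a class $\mathcal B$. Then a map that is an equivalence on all objects of $\mathcal B$ is a local equivalence.

**(F2)** The projective model structure on $\mathrm{sPSh}^\Delta(\mathcal C)$ is proper, simplicial and combinatorial. It presents $\mathcal P(\mathcal C)$, compatibly with restriction functors [HTT, Prop. 4.2.4.4]. So $\mathcal U$ presents the restriction $\mathcal P(\mathcal C)\to\mathcal P(\mathcal C_0)$, which preserves limits and colimits and is conservative.

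**(F3)** Let $\Psi\colon\mathcal P(\mathcal C)\to\mathcal E$ be a colimit-preserving functor to a presentable ∞-category. The class $\mathcal W$ of maps it inverts is strongly saturated and generated by a set [HTT, Prop. 5.5.4.16]. The localization at $\mathcal W$ is left exact if $\mathcal W$ is stable under base change [HTT, Prop. 6.2.1.1].

We also use that sheafification, without hypercompletion, inverts every locally surjective monomorphism.

## 3. Existence and classification

**Proof of Theorem A(1).** The functor $L\mathcal U\colon\mathcal P(\mathcal C)\to\mathcal E$ preserves colimits and finite limits. By (F3), the class $\mathcal W$ of maps it inverts is generated by a set, and the localization at $\mathcal W$ is left exact.

The left Bousfield localization of the projective structure at such a set is left proper, simplicial and combinatorial [HTT, Prop. A.3.7.3]. Its class of weak equivalences is $\mathcal W$, so it is a model topos.

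Its fibrations are objectwise fibrations. Pullbacks along them are therefore objectwise homotopy pullbacks. Since $\mathcal W$ is stable under base change, the structure is right proper. ∎

**Proof of Theorem A(2).** The functor $\gamma\colon\mathcal C_0\to\mathrm{Ho}(\mathcal C)$ is full and bijective on objects. As in [RS], a sieve $J$ in $\mathrm{Ho}(\mathcal C)$ belongs to $[\tau]$ if $\gamma^{-1}J$ belongs to $\tau$. The identity
$$f^*\gamma^{-1}J=\gamma^{-1}(\gamma(f)^*J)\tag{3.1}$$
and the fullness of $\gamma$ show that $[\tau]$ inherits the axioms of a topology from $\tau$.

Let $c\colon F\to G$ be a map in $\mathcal P(\mathcal C)$ and let $s\in G(X)$. If $J$ is the sieve on which $s$ lifts along $c$, then $\gamma^{-1}J$ is the sieve on which $s$ lifts along $\mathcal Uc$. Hence $c$ is $[\tau]$-locally surjective if and only if $\mathcal Uc$ is $\tau$-locally surjective. Since $\mathcal U$ commutes with diagonals, (F1) shows that the $\mathcal U$-local equivalences are the $[\tau]$-local equivalences. This proves the first assertion.

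By [TV, Thm. 3.8.3], every $t$-complete left exact localization is the model topos of some topology $\sigma$ on $\mathrm{Ho}(\mathcal C)$. Given $\sigma$, declare a sieve $K$ on $X$ in $\mathcal C_0$ to belong to $\tau$ if
$$\gamma(f^*K)\in\sigma\quad\text{for all } f\colon Y\to X.$$
This collection contains the maximal sieves and is stable under pullback.

For transitivity, let $K\in\tau$, and let $K'$ be a sieve with $g^*K'\in\tau$ for all $g\in K$. Fix $f\colon Y\to X$. For each $h\in f^*K$ we have
$$\gamma(h)^*\gamma(f^*K')\supset\gamma((fh)^*K')\in\sigma .$$
Since $\gamma(f^*K)\in\sigma$, transitivity of $\sigma$ gives $\gamma(f^*K')\in\sigma$. So $\tau$ is a topology.

By (3.1), $\gamma(f^*\gamma^{-1}J)=\gamma(f)^*J$. Therefore $[\tau]=\sigma$. ∎

## 4. When the forgetful functor is an equivalence

The functor $\mathcal U$ has a right adjoint, preserves weak equivalences, and sends projective cofibrations to monomorphisms. So it is left Quillen to $\mathrm{sPSh}^{\rm inj}(\mathcal C_0)_{\mathcal E}$, as in [RS, Rem. 3.5]. Its derived functor is conservative by construction.

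The right adjoint of $L\mathcal U\colon\mathcal P(\mathcal C)\to\mathcal E$ is
$$(\Gamma F)(X)=\mathrm{Map}_{\mathcal P(\mathcal C_0)}\bigl(\mathrm{map}(-,X),F\bigr).$$
It takes values in the $\mathcal W$-local objects. Restriction along $\hom(-,X)\to\mathrm{map}(-,X)$ defines a map
$$c_F\colon\mathcal U\Gamma F\to F,$$
and the counit of the adjunction is $Lc_F$. By a triangle identity, a conservative left adjoint with invertible counit is an equivalence. Consequently:
$$\mathcal U\text{ is a Quillen equivalence}\iff Lc_F\text{ is invertible for all }F\in\mathcal E.\tag{4.1}$$

For the rest of this section, $\mathcal E$ is the ∞-category of $\tau$-hypersheaves.

Let $\alpha\colon A\to B$ be a natural transformation of functors $\mathcal C_0\to\mathcal E$. For objects $V$ and $X$, the space of commutative squares from $\alpha_V$ to $\alpha_X$ is
$$\mathrm{Sq}(V,X)=\mathrm{Map}(A_V,A_X)\times_{\mathrm{Map}(A_V,B_X)}\mathrm{Map}(B_V,B_X).$$
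Call $f\colon V\to X$ *$\alpha$-split* if its naturality square has a diagonal filler. This means that the square lifts, up to homotopy, along $\mathrm{Map}(B_V,A_X)\to\mathrm{Sq}(V,X)$. In that case the morphism $\alpha_V\to\alpha_X$ in the arrow category factors through the object $\mathrm{id}_{A_X}$.

**Lemma 4.1.** *The following are equivalent.*

- (a) *Every object of $\mathcal C_0$ is covered by $\alpha$-split morphisms.*
- (b) *For every $F\in\mathcal E$, the map $\alpha^*\colon\mathrm{Map}(B_{(-)},F)\to\mathrm{Map}(A_{(-)},F)$ of presheaves on $\mathcal C_0$ is a local equivalence.*

*Proof.* Assume (a), put $c=\alpha^*$, and let $f\colon V\to X$ be $\alpha$-split. In the arrow category of spaces, the restriction $c(X)\to c(V)$ factors through an object that is an invertible arrow.

Taking the diagonal is an endofunctor of the arrow category that preserves such objects, and diagonals of presheaves are computed objectwise. So the same kind of factorization exists for every iterated diagonal $c'$ of $c$. It follows that every point of the target of $c'(X)$ lifts to the source after restriction along $f$. By (F1), $c$ is a local equivalence.

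Assume (b) and fix $X$. Consider the maps of presheaves
$$\mathrm{Map}(B_{(-)},A_X)\to\mathrm{Sq}(-,X)\to\mathrm{Map}(A_{(-)},A_X).$$
The composite is a local equivalence, by (b) for $F=A_X$. The second map is a base change of the map in (b) for $F=B_X$, so it is also a local equivalence. Hence the first map is a local equivalence, and in particular locally surjective.

The identity square in $\mathrm{Sq}(X,X)$ restricts along $f$ to the naturality square of $f$. This gives (a). ∎

**Proof of Theorem A(3).** Put
$$h_X=L\hom(-,X),\qquad M_X=L\,\mathrm{map}(-,X),\qquad p_X=\tau_{\le0}M_X=L\,\pi_0\mathrm{map}(-,X).$$
There are natural transformations $\eta\colon h\to M$ and $t\colon M\to p$. By (4.1), $\mathcal U$ is a Quillen equivalence if and only if $\eta$ satisfies the conditions of Lemma 4.1.

*Necessity.* Let $f$ be $\eta$-split, with filler $d\colon M_V\to h_X$. Then $M_f\simeq\eta_Xd$ factors through the sheaf of sets $h_X$, which is (R2).

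If $g,g'$ lie in the same component of $\mathrm{map}(W,V)$, they have the same image in $\pi_0M_V(W)$. Since $h_f\simeq d\eta_V$, the maps $fg$ and $fg'$ have the same image in $h_X(W)$. So they agree locally, which is (R1).

*Sufficiency.* Suppose that $f$ satisfies (R1). Then $\hom(-,V)\to h_X$ factors through the quotient $\pi_0\mathrm{map}(-,V)$. This gives $d\colon p_V\to h_X$ with $d\,t_V\eta_V=h_f$. The other triangle, $t_X\eta_Xd=p_f$, commutes because $t_V\eta_V$ is an epimorphism of sheaves of sets. All four objects are $0$-truncated, so there is no further coherence condition. Thus $f$ is $t\eta$-split.

Suppose that $f$ satisfies (R2). Then $M_f\simeq d\,t_V$ for some $d\colon p_V\to M_X$. The map $\mathrm{Map}(p_V,p_X)\to\mathrm{Map}(M_V,p_X)$ is an equivalence. So for the transformation $t$, the projection $\mathrm{Sq}(V,X)\to\mathrm{Map}(M_V,M_X)$ is an equivalence. Hence $d$ is a filler and $f$ is $t$-split.

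By Lemma 4.1, both $t^*$ and $(t\eta)^*=\eta^*t^*$ are local equivalences for every $F$. Therefore $\eta^*$ is one too. ∎

## 5. Smooth schemes

Write $\operatorname{Sing}X$ for the simplicial presheaf $\mathrm{map}(-,X)$ on $\mathrm{Sm}_S$.

### 5.1. Reduced bases

Call $X\in\mathrm{Sm}_S$ *rigid* if $\hom_S(V,X)\to\hom_S(V\times\mathbb A^n,X)$ is bijective for all $V\in\mathrm{Sm}_S$ and all $n$. Equivalently, $\hom(-,X)\to\operatorname{Sing}X$ is an isomorphism. Restriction to the zero section shows that quasi-compact open subschemes of rigid schemes are rigid.

**Lemma 5.1.** *If $S$ is reduced, every $X\in\mathrm{Sm}_S$ has a finite cover by rigid open subschemes.*

*Proof.* Let $x\in X$. Choose an affine neighbourhood $\operatorname{Spec}B$ of $x$ lying over an affine open $\operatorname{Spec}A\subset S$. Choose generators $b_1,\dots,b_m$ of the $A$-algebra $B$. After replacing $b_i$ by $1-b_i$ where necessary, no $b_i$ vanishes at $x$. Then $B'=B[(b_1\cdots b_m)^{-1}]$ defines a neighbourhood of $x$ and is generated by units as an $A$-algebra.

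Let $V\in\mathrm{Sm}_S$ and consider an $S$-morphism $V\times\mathbb A^n\to\operatorname{Spec}B'$. Then $V$ lies over $\operatorname{Spec}A$, and the morphism is an $A$-algebra map $B'\to\mathcal O(V)[t_1,\dots,t_n]$. The scheme $V$ is reduced, being smooth over $S$. So every unit of this polynomial ring is constant, and the map lands in $\mathcal O(V)$.

Thus $\operatorname{Spec}B'$ is rigid. Finitely many such neighbourhoods cover $X$. ∎

**Lemma 5.2.** *Let $S$ be reduced. If a map $c$ in $\mathcal P(\mathrm{Sm}_S)$ is an equivalence on all rigid schemes, then its Zariski sheafification $L_{\rm Zar}c$ is an equivalence.*

*Proof.* Let $\rho_V$ denote restriction to the site of quasi-compact open subschemes of $V$. It preserves colimits and sheaves. It sends the inclusion of a covering sieve to a locally surjective monomorphism, so it preserves the maps inverted by sheafification. Hence $\rho_V$ commutes with sheafification.

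If $V$ is rigid, then $\rho_Vc$ is an equivalence, and so $(L_{\rm Zar}c)(V)$ is an equivalence. A general $X$ has a finite cover by rigid opens, and their intersections are rigid. By Čech descent, $(L_{\rm Zar}c)(X)$ is an equivalence. ∎

**Proof of Theorem B(1).** For rigid $X$, the map $c_F(X)\colon\mathrm{Map}(\operatorname{Sing}X,F)\to F(X)$ is an equivalence by the Yoneda lemma. By Lemma 5.2, $L_{\rm Zar}c_F$ is invertible. Since $\mathcal E$ consists of Zariski sheaves, $L\simeq LL_{\rm Zar}$. So $Lc_F$ is invertible, and (4.1) applies. ∎

### 5.2. Arbitrary bases

Put $S_0=S_{\rm red}$ and $X_0=r(X)=X\times_SS_0$.

**Lemma 5.3.** *Let $X,V\in\mathrm{Sm}_S$, where $V=\operatorname{Spec}R$ lies over an affine open $\operatorname{Spec}A\subset S$. Then*
$$\mathrm{map}_S(V,X)\to\mathrm{map}_{S_0}(V_0,X_0)$$
*is a trivial Kan fibration.*

*Proof.* For an $A$-algebra $B$, write $X(B)=\hom_S(\operatorname{Spec}B,X)$. We use two properties of this functor.

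(a) *If $B'\to D$ is surjective, then $X(B\times_DB')=X(B)\times_{X(D)}X(B')$.* Indeed, $\operatorname{Spec}$ sends such a fibre product to a pushout in the category of schemes [St, Tag 0ET0].

(b) *If $I\subset B$ is a nil ideal, then $X(B)\to X(B/I)$ is surjective.* By finite presentation, a point of $X(B/I)$ comes from $X(B/I')$ for some finitely generated ideal $I'\subset I$. Such an ideal is nilpotent, so the point lifts by smoothness.

Let $B_\bullet$ be a simplicial $A$-algebra with contractible underlying Kan complex. For a finite simplicial set $K$, let $B^K$ be the $A$-algebra $\hom(K,B_\bullet)$. We claim that the natural map
$$X(B^K)\to\hom(K,X(B_\bullet))\tag{5.1}$$
is bijective. This is clear for $K=\emptyset$ and for $K=\Delta^m$. In general, write $K=K'\cup_{\partial\Delta^m}\Delta^m$ with $m=\dim K$. Then
$$B^K=B^{K'}\times_{B^{\partial\Delta^m}}B_m,$$
and $B_m\to B^{\partial\Delta^m}$ is surjective by contractibility. The claim follows from (a), by induction on the dimension and on the number of nondegenerate simplices.

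Write $V_0=\operatorname{Spec}\bar R$, and put $R_n=\mathcal O(V\times\Delta^n_{\rm alg})$ and $\bar R_n=\mathcal O(V_0\times\Delta^n_{\rm alg})$. Both simplicial rings are contractible, because the $1$-simplex $t_0$ joins $0$ to $1$, so that $1=0$ in the graded ring of homotopy groups.

A surjection of simplicial abelian groups is a Kan fibration. Hence $R_\bullet\to\bar R_\bullet$ is a trivial fibration. This means that
$$R_n\longrightarrow Q_n:=\bar R_n\times_{\bar R^{\partial\Delta^n}}R^{\partial\Delta^n}$$
is surjective for every $n$. Its kernel lies in the nil ideal $\ker(R_n\to\bar R_n)$. By (b), $X(R_n)\to X(Q_n)$ is surjective.

By (a) and (5.1), $X(Q_n)$ is the set of lifting problems of $\partial\Delta^n\subset\Delta^n$ against $X(R_\bullet)\to X(\bar R_\bullet)$. So every such problem has a solution. This last map is the one in the statement. ∎

**Lemma 5.4.** *For the Zariski, Nisnevich and étale topologies, the restriction $r^*\colon\mathcal P(\mathrm{Sm}_{S_0})\to\mathcal P(\mathrm{Sm}_S)$ preserves and detects local equivalences.*

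*Proof.* For any $S$-scheme $X$, base change is an equivalence from étale $X$-schemes to étale $X_0$-schemes [EGA, Thm. 18.1.2]. It does not change underlying spaces or residue fields. So for $X\in\mathrm{Sm}_S$, it identifies the $\tau$-covering families of $X$ with those of $X_0$.

Every $Y\in\mathrm{Sm}_{S_0}$ is covered by finitely many affine opens, each étale over some $\mathbb A^n_{S_0}$. By the same equivalence, each of these opens has the form $X_0$ with $X\in\mathrm{Sm}_S$.

These two facts show that $r^*$ preserves and detects locally surjective maps. It commutes with diagonals, so (F1) applies. ∎

**Proof of Theorem B(2).** Consider the adjunction
$$r_!\colon\mathcal P(\mathbf{Sm}_S)\rightleftarrows\mathcal P(\mathbf{Sm}_{S_0})\colon r^* .$$
Since $r^*$ commutes with $\mathcal U$, it preserves and detects $\mathcal U$-local equivalences by Lemma 5.4.

The unit $G\to r^*r_!G$ is a $\mathcal U$-local equivalence for representable $G$, by Lemma 5.3 and (F1). Both $r_!$ and $r^*$ preserve colimits, so this holds for all $G$. It follows that $r_!$ preserves $\mathcal U$-local equivalences. A triangle identity shows that $r^*$ sends the counit to a $\mathcal U$-local equivalence, so the counit is one too.

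Thus $r_!$ and $r^*$ induce inverse equivalences between the localizations. On model categories, $r_!$ is left Quillen for the projective structures, and its derived functor preserves local equivalences. It is therefore left Quillen for the $\mathcal U$-local structures, and it is a Quillen equivalence by what we have just shown. Now apply Theorem B(1) to $S_0$. ∎

**Proof of Theorem B(3).** If $S$ is reduced, apply part (1). Otherwise, choose an affine open $\operatorname{Spec}A\subset S$ and an element $0\neq e\in A$ with $e^2=0$. Put $X=\mathbb A^1_A$.

The morphisms to $X$ that satisfy (R1) form a sieve. If $\mathcal U$ were a Quillen equivalence, this sieve would be covering by Theorem A(3). It would then contain a finite, jointly surjective family of étale maps with affine sources. By faithful flatness, one of these maps, say $f\colon V=\operatorname{Spec}R\to X$, has $e\ne0$ in $R$.

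Regard $f$ as an element of $R$, and let $s$ be the coordinate on $\mathbb A^1$. The morphism $f+es\colon V\times\mathbb A^1\to X$ agrees with $f\circ\mathrm{pr}_V$ modulo the square-zero ideal $(e)$. Since $f$ is étale, there is a morphism $\varphi\colon V\times\mathbb A^1\to V$ with $f\varphi=f+es$.

The maps $g=\varphi(-,0)$ and $g'=\varphi(-,1)$ lie in the same component of $\mathrm{map}(V,V)$. By (R1), $fg=f$ and $fg'=f+e$ agree locally. So $e=0$ in $R$, a contradiction. ∎

### 5.3. Consequences

The functor $\mathcal U$ identifies $\mathcal P(\mathbf{Sm}_S)$ with the ∞-category $\mathcal P_{\mathbb A^1}(\mathrm{Sm}_S)$ of $\mathbb A^1$-invariant presheaves. This is [RS, Prop. 4.1], and it holds for any qcqs $S$, for the following reason.

On representables, the unit of the adjunction with right adjoint $\mathcal U$ is the $\mathbb A^1$-localization $X\to\operatorname{Sing}X$. The functor $\mathcal U$ preserves colimits, and $\mathbb A^1$-invariant presheaves are closed under colimits. So $\mathcal U$ takes $\mathbb A^1$-invariant values, and the unit is the $\mathbb A^1$-localization on every presheaf. The counit is then invertible because $\mathcal U$ is conservative.

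**Corollary 5.5.** *Let $S$ be reduced, and let $\mathcal E\subset\mathcal P(\mathrm{Sm}_S)$ be a subtopos of Zariski sheaves, with reflector $L$.*

1. *The functor $L\colon\mathcal P_{\mathbb A^1}(\mathrm{Sm}_S)\to\mathcal E$ is a left exact localization. Every $F\in\mathcal E$ is, functorially, the sheafification of the $\mathbb A^1$-invariant presheaf $X\mapsto\mathrm{Map}(\operatorname{Sing}X,F)$.*

2. *Up to objectwise equivalence, the $\mathcal U$-local fibrant replacement of an enriched presheaf $G$ is*
$$X\longmapsto\mathrm{Map}(\operatorname{Sing}X,\,L\,\mathcal UG).$$

3. *Let $\mathcal E$ be the topos of Nisnevich sheaves. Under Theorem B(1), the localization from the $\mathcal U$-local topos to $\mathcal H(S)$ studied in [RS, §5.2] becomes the usual $\mathbb A^1$-localization $\mathcal E\to\mathcal H(S)$.*

*Proof.* Part (1) says that the counit $Lc_F$ is invertible, which was shown in the proof of Theorem B(1). For (2), the presheaf $\Gamma L\mathcal UG$ is local, and the unit $G\to\Gamma L\mathcal UG$ is inverted by $L\mathcal U$. Part (3) holds because $\mathcal UG\to L\mathcal UG$ is a motivic equivalence. ∎

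There is no conflict with [RS, Cor. 5.7]. That result concerns the left adjoint of $\mathcal U$, whereas the inverse equivalence here is the right adjoint $\Gamma$.

## 6. Exact functors from motivic spaces to topoi

Let $\mathcal H$ be as in Theorem C. It is closed under limits in $\mathcal P(\mathrm{Sm}_S)$, so its monomorphisms are the objectwise ones. Write $1$ for its terminal object.

Define $\mathcal R(X)=\mathcal O(X_{\rm red})$. This is an étale sheaf of rings, because reduction commutes with étale base change. It satisfies $\mathcal R(X\times\mathbb A^1)=\mathcal R(X)[t]$. Consider the following subsheaves of $\mathcal R$:
$$P=\{a: a^2-a+1\text{ is invertible}\},\qquad Q=\{a: a\text{ is invertible}\},$$
$$N=P\cap Q,\qquad I=\{a:a^2=a\}\subset P .$$

**Lemma 6.1.** *The sheaves $P,Q,N,I$ belong to $\mathcal H$. In $\mathcal H$ we have $I\simeq1\sqcup1$, and the square*
$$\begin{array}{ccc}N&\longrightarrow&Q\\ \downarrow&&\downarrow\\ P&\longrightarrow&1\end{array}\tag{6.1}$$
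*is a pushout.*

*Proof.* Let $B$ be a reduced ring and let $g\in\mathbb Z[T]$ be monic of positive degree. If $a\in B[t]$ satisfies $g(a)\in B$, then $a\in B$, as one sees by comparing degrees modulo each prime of $B$. Also, the units of $B[t]$ lie in $B$.

Taking $g=T^2-T+1$, $g=T$ and $g=T^2-T$ shows that $P$, $Q$ and $I$ are $\mathbb A^1$-invariant. Hence so is $N$. All four are étale sheaves of sets, so they belong to $\mathcal H$.

The sheaf $I$ is the sheaf of locally constant functions with values in $\{0,1\}$. It is $1\sqcup1$ in Zariski sheaves, and hence also in $\mathcal H$.

The pushout $P\sqcup_NQ$ in $\mathcal P(\mathrm{Sm}_S)$ is the objectwise union $P\cup Q\subset\mathcal R$. This inclusion is Zariski locally surjective, since $a$ and $a^2-a+1$ generate the unit ideal. So Zariski sheafification inverts it.

Moreover, scalar multiplication $\mathbb A^1\times\mathcal R\to\mathcal R$ shows that $\mathcal R\to1$ is an $\mathbb A^1$-homotopy equivalence. For every $F\in\mathcal H$ we therefore have
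$$\mathrm{Map}(1,F)\simeq\mathrm{Map}(\mathcal R,F)\simeq\mathrm{Map}(P,F)\times_{\mathrm{Map}(N,F)}\mathrm{Map}(Q,F).$$
So (6.1) is a pushout in $\mathcal H$. ∎

**Proof of Theorem C.**

(1) In an ∞-topos, a pushout of a monomorphism is a monomorphism. This holds in spaces, where monomorphisms are inclusions of unions of components. It then passes to presheaves and to their left exact localizations.

Put $T=\Phi(1)$ and apply $\Phi$ to (6.1). Since $\Phi N\to\Phi Q$ is a monomorphism, so is $\Phi P\to T$. The map $\Phi I\to\Phi P$ is also a monomorphism. Their composite is the fold map $T\sqcup T\to T$, which is therefore a monomorphism.

The two inclusions $T\to T\sqcup T$ are then homotopic. So $T$ maps to their fibre product, which is initial because coproducts in an ∞-topos are disjoint. An object of an ∞-topos that maps to the initial object is initial. Hence $T$ is initial, and so is every $\Phi F$, since it maps to $T$.

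(2) A left exact functor preserves monomorphisms and the terminal object. By (1), the terminal object of $\mathcal X$ is initial, so $\mathcal X$ is trivial. By [RS, Thm. 2.18(2)], each model topos in the top row of [RS, §5.3] receives a homotopy left exact left Quillen functor from a model of $\mathcal H(S)$. So both are trivial.

(3) If the functor $\mathrm{Sub}(-)$ were representable on $\mathcal H$, then (6.1) would give
$$\mathrm{Sub}(1)\cong\mathrm{Sub}(P)\times_{\mathrm{Sub}(N)}\mathrm{Sub}(Q).$$
Let $Z\subset P$ be the zero section. Let $\varnothing\subset Q$ be the initial sheaf, which has a section only over the empty scheme. Both belong to $\mathcal H$, and both restrict to $\varnothing\subset N$.

So there would be a subobject $E\subset1$ with $E\times P=Z$ and $E\times Q=\varnothing$. The first equation shows that $E(S)$ is nonempty. Since $Q(S)$ contains the element $1$, the space $(E\times Q)(S)$ is nonempty. For $S\neq\emptyset$ this contradicts the second equation. ∎
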